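\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\mO}{\mathcal{O}}
\newcommand{\mM}{\mathcal{M}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\AO}{A\Omega^{\log}}
\newcommand{\Prism}{\mathbf{\Delta}}
\newcommand{\gp}{\mathrm{gp}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\ket}{\textup{k\'et}}
\newcommand{\ett}{\textup{\'et}}
\newcommand{\crys}{\mathrm{logcrys}}
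\newcommand{\dR}{\mathrm{logdR}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spa}{Spa}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\alt}{alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{Logarithmic $\Ainf$-cohomology without integrality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diao and Yao proved the \'etale, de Rham, prismatic and crystalline comparisons for log $\Ainf$-cohomology of log smooth formal schemes that are integral and pseudo-saturated over a divisible log perfectoid base. We remove both hypotheses. The \'etale comparison holds for every proper log smooth formal scheme. The other comparisons hold for every log smooth formal scheme once a canonical enlargement of the base monoid is made on the other side of the isomorphism. On the level of sheaves, this enlargement can be omitted if and only if the formal scheme is flat. For proper formal schemes we show that it changes prismatic cohomology only by bounded torsion, which can have infinite length, and that the cohomology groups are Breuil--Kisin--Fargues modules up to isogeny.
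\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines the range of log smooth formal schemes for which the comparison theorems of $\Ainf$-cohomology hold.

Throughout, $C$ is a perfectoid field of characteristic $0$ containing the $p$-power roots of unity, with valuation ring $\mO$, maximal ideal $\fm$ and residue field $k$. In $A=\Ainf=W(\mO^\flat)$ we put
\[ q=[(1,\zeta_p,\zeta_{p^2},\dots)],\qquad \mu_r=q^{1/p^r}-1,\qquad \mu=\mu_0,\qquad \xi=\mu/\mu_1 .\]
We fix an integral monoid $N$ that is \emph{divisible} (uniquely $n$-divisible for all $n\ge1$) and a homomorphism $\alpha:N\to\mO$, and set $\mS=(\spf\mO,N)^a$. The rule $n\mapsto[(\alpha(n/p^i))_i]$ gives a pre-log structure on $A$, and so on every $A$-algebra.

Bhatt, Morrow and Scholze \cite{BMS} constructed $\Ainf$-cohomology for smooth formal schemes, and \v{C}esnavi\v{c}ius and Koshikawa \cite{CK} for semistable ones. Diao and Yao \cite[Theorem 1.6]{DY} proved five comparison theorems for formal schemes that are \emph{admissibly smooth} over $\mS$. The sequel \cite{DDY} introduces coefficients and keeps this hypothesis. The comparison theorems for log prismatic cohomology in \cite{Ko,KY} also assume that the structure morphism is integral. We treat all log smooth morphisms.

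\subsection*{Log smoothness over a divisible base}

\begin{definition}
A saturated log $p$-adic formal scheme $\fX$ is \emph{log smooth} over $\mS$ if it is the saturated base change of a qcqs log smooth morphism of fs log formal schemes
\[ \pi_0:\fX_0\longrightarrow\mS_0=(\spf\mO,N_0)^a \]
along a homomorphism $N_0\to N$ from an fs monoid. We call $\pi_0$ a \emph{finite model}, and we call $\fX$ \emph{proper} if $\pi_0$ can be taken proper.
\end{definition}

The corresponding notion for schemes is developed in \cite{AHLS}. Admissible smoothness requires in addition that $\pi_0$ be integral and pseudo-saturated, and that the base be split. It forces $\fX$ to be flat and topologically of finite type over $\mO$. A general log smooth $\fX$ need have neither property. Basic examples are the log blow-ups of $\mS_0$ and the morphism $(x,y,z)\mapsto(xz,yz)$ over $N_0=\mathbb N^2$. In the second case all the monomials $x^ay^{1-a}$, $a\in\Q\cap[0,1]$, are functions on $\fX$.

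The failure of flatness can be repaired on the base.

\begin{definition}
Let $F=\{n\in N:\alpha(n)\ne0\}$ and extend $\alpha$ to $N+F^{\gp}\to C$. Put
\[ N^\natural=\{n\in N+F^{\gp}:\alpha(n)\in\mO\},\qquad \mS^\natural=(\spf\mO,N^\natural)^a .\]
The monoid $N^\natural$ is divisible. We write $\fX^\natural$ for the saturated base change of $\fX$ to $\mS^\natural$.
\end{definition}

\begin{proposition}\label{main:flat}
On underlying formal schemes, $\fX^\natural\to\fX$ is the closed immersion defined by the ideal $\mathcal J$ of $p$-power torsion, and $\fm\mathcal J=0$. In particular $\fX^\natural$ is flat over $\mO$.
\end{proposition}

For instance, if $\alpha(n)=0$ for all $n\neq0$, then $N^\natural=N$ and every log smooth $\fX$ is flat.

\subsection*{The comparison isomorphisms}

The generic fiber $X$ of $\fX$ is an inverse system of fs log rigid spaces. This is enough to define its Kummer \'etale cohomology and the complexes
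\[ \AO_\fX=L\eta_\mu R\nu_*\widehat\bA_{\inf},\qquad R\Gamma_{\Ainf}(\fX)=R\Gamma(\fX_{\ett},\AO_\fX); \]
see Section \ref{sec:AO}. For admissibly smooth $\fX$ these are the complexes of \cite{DY}. Our main result is the following.

\begin{theorem}\label{main:comp}
Let $\fX$ be log smooth over $\mS$.
\begin{enumerate}
\item \'Etale comparison: if $C$ is algebraically closed and $\fX$ is proper, then $R\Gamma_{\ket}(X,\Z_p)$ is a perfect complex and
\[ R\Gamma_{\Ainf}(\fX)[1/\mu]\cong R\Gamma_{\ket}(X,\Z_p)\otimes^L_{\Z_p}A[1/\mu]. \]
\end{enumerate}
If $\fX$ is flat over $\mO$, we have the following.
\begin{enumerate}
\setcounter{enumi}{1}
\item De Rham comparison: $R\Gamma_{\Ainf}(\fX)\otimes^L_AA/\xi\cong R\Gamma_{\dR}(\fX/\mS)$.
\item Prismatic comparison: $\varphi^*R\Gamma_\Prism(\fX/(A,N))\cong R\Gamma_{\Ainf}(\fX)$.
\item Crystalline comparison: $R\Gamma_{\Ainf}(\fX)\hot^L_AW(k)\cong R\Gamma_{\crys}(\fX_k/(W(k),N))$.
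\item Absolute crystalline comparison: $R\Gamma_{\Ainf}(\fX)\hot^L_A\Acris\cong R\Gamma_{\crys}(\fX_{\mO/p}/(\Acris,N))$.
\end{enumerate}
For arbitrary $\fX$ we have $R\Gamma_{\Ainf}(\fX)=R\Gamma_{\Ainf}(\fX^\natural)$, so \textup{(2)--(5)} hold with the de Rham, prismatic and crystalline cohomology of $(\fX^\natural,N^\natural)$. All these isomorphisms are functorial, and \textup{(3)--(5)} are $\varphi$-equivariant.
\end{theorem}

The isomorphisms (2)--(5) come from isomorphisms of complexes of sheaves. The next theorem says exactly when $\fX^\natural$ can be replaced by $\fX$, and describes the error in general. Here $u$ is the projection from the log crystalline topos to the \'etale topos.

\begin{theorem}\label{main:sharp}
Let $\fX$ be log smooth over $\mS$. Each of the maps
\[ \Omega^\bullet_{\fX/\mS}\to\AO_\fX\otimes^L_AA/\xi,\qquad \varphi^*\Prism_{\fX/(A,N)}\to\AO_\fX,\qquad Ru_*\mO_{\fX_k/(W(k),N)}\to\AO_\fX\hot^L_AW(k) \]
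induced by $\fX^\natural\to\fX$ is an isomorphism if and only if $\fX$ is flat over $\mO$. In general there is a homotopy Cartesian square
\[ \begin{CD}
\varphi^*R\Gamma_\Prism(\fX/(A,N)) @>>> R\Gamma_{\Ainf}(\fX)\\
@VVV @VVV\\
R\Gamma_{\crys}(\fX_k/(W(k),N)) @>>> R\Gamma_{\crys}(\fX^\natural_k/(W(k),N^\natural)).
\end{CD} \]
\end{theorem}

\subsection*{Proper formal schemes}

A proper $\fX$ need not be of finite type, so the finiteness of its cohomology requires an argument.

\begin{theorem}\label{main:proper}
Let $\fX$ be proper and log smooth over $\mS$.
\begin{enumerate}
\item On $R\Gamma(\fX_{\ett},-)$, the three maps of Theorem \ref{main:sharp} have cones whose cohomology is killed by a power of $p$.
\item There is such an $\fX$ for which none of the three cones is zero. Its log de Rham, prismatic and crystalline complexes are not perfect, while $R\Gamma_{\Ainf}(\fX)$ is perfect.
\item If $C$ is algebraically closed, each $H^i_{\Ainf}(\fX)$ has a $\varphi$-equivariant map to a Breuil--Kisin--Fargues module whose kernel and cokernel are killed by a power of $(p,\xi)$. In particular $H^i_{\Ainf}(\fX)[1/p]$ is finite free over $A[1/p]$.
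\end{enumerate}
\end{theorem}

Part (3) extends \cite[Corollary 1.7]{DY} only up to isogeny. We do not know whether $R\Gamma_{\Ainf}(\fX)$ is itself perfect for every proper log smooth $\fX$.

\subsection*{The proofs}

Locally, the ring of functions on $\fX$ is a direct summand of a perfectoid ring. The Tor-independence of perfect rings \cite{BS17} then takes the place of the flatness that integrality would give. The local computation of $\AO_\fX$ follows \cite{BMS,CK,DY}. It needs the absence of almost zero elements, which we obtain from a grading whose finitely generated subgroups cut out algebras of finite type.

To construct functorial comparison maps we use torsors of rank one lifts of sections of the log structure. They are a logarithmic form of the torsors behind the prismatic first Chern class \cite{BL}, and they play the role of the ``all possible coordinates'' of \cite{BMS,Ko}.

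For proper $\fX$, theorems of F.~Kato and Tsuji make $\pi_0$ saturated after a log blow-up of the base. The cohomology of $\fX$ becomes that of a perfect complex on a projective family of unions of toric varieties over $A$. We use the toric Frobenius to show that this complex is constant away from the closed point of $\spec A$. The last step of that argument, which moves points of $\spec A$ by $\varphi$, is adapted from \cite[Appendix]{Mo}.

\section{Preliminaries}

In this section we collect the algebra that we need. For a complex $K$, the symbol $K/f$ denotes the derived quotient. Complexes are completed in the derived $(p,\xi)$-adic sense, and rings in the classical sense.

\subsection{Almost zero complexes and d\'ecalage}

We use the following properties of $L\eta$ from \cite[\S6]{BMS}. It commutes with sheafification, $L\eta_{fg}=L\eta_fL\eta_g$, $H^i(L\eta_fK)\cong H^i(K)/H^i(K)[f]$, and $(L\eta_fK)/f$ is the complex $H^\bullet(K/f)$ with the Bockstein differential.

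A complete $Q\in D(A)$ is \emph{almost zero} if $\fm^\flat$ kills the cohomology of $Q/(p,\xi)$. The second part of the next lemma is due to Bhatt \cite{Bh}; see also \cite[\S3]{CK}.

\begin{lemma}\label{lem:almost}
\begin{enumerate}
\item If $Q$ is almost zero, then $Q\cong Q\hot^L_AW(k)$.
\item Let $K_1\to K_2$ have almost zero cone. If no $H^i(K_1/\mu_1)$ has a nonzero element killed by $W(\fm^\flat)$, then $L\eta_{\mu_1}K_1\cong L\eta_{\mu_1}K_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Modulo $(p,\xi)$, the fiber of the map in (1) is $Q/(p,\xi)\otimes_{\mO^\flat}\fm^\flat$. This vanishes because $\fm^\flat$ is flat and idempotent.

In (2), the cone $Q$ is a complex of $W(k)$-modules by (1). Hence the boundary maps $H^i(Q/\mu_1)\to H^{i+1}(K_1/\mu_1)$ vanish, and the three Bockstein complexes form a short exact sequence. The one for $Q$ is acyclic, since $L\eta_{\mu_1}Q=0$. So the map is an isomorphism modulo $\mu_1$. It is also one after inverting $\mu_1$.
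\end{proof}

\subsection{Koszul complexes}\label{ss:Kos}

We write $e_J$, for $J=\{j_1<\dots<j_n\}\subset\{1,\dots,d\}$, for the basis of a Koszul complex on $d$ commuting operators. All cochain complexes of groups are normalized. Let $\Gamma=\Z_p^d$, with basis $\gamma_1,\dots,\gamma_d$, act continuously on a classically $(p,\xi)$-complete module $M$. The map
\[ \alt:C^\bullet(\Gamma,M)\to\Kos(M;\gamma_i-1),\qquad f\mapsto\sum_J\sum_{\tau\in S_n}\mathrm{sgn}(\tau)f(\gamma_{j_{\tau(1)}},\dots,\gamma_{j_{\tau(n)}})\,e_J \]
comes from the inclusion of the Koszul resolution in the bar resolution. It is a quasi-isomorphism by \cite[Lemma 7.3]{BMS}.

Let $H$ be the divided power hull of the unit in $\mathbb G_m$ over an $\F_p$-algebra, and let $u_1,\dots,u_d$ be the coordinates on $H^d$. On a representation $M$ of $H^d$, the functionals $\partial/\partial u_i|_{u=1}$ give commuting operators $\partial_i$. Using these functionals in place of evaluation at the $\gamma_i$ gives
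\[ \alt:C^\bullet(H^d,M)\to\Kos(M;\partial_i). \]
This too is a quasi-isomorphism. Indeed, both sides are exact in $M$, they have the same $H^0$, and they have no higher cohomology on coinduced representations, by the divided power Poincar\'e lemma.

\subsection{Perfect rings}\label{ss:perf}

Two perfect algebras over a perfect $\F_p$-algebra are Tor-independent \cite[Lemma 3.16]{BS17}, and $W_n$ commutes with such tensor products. If $B$ is a perfect $\mO^\flat$-algebra, its torsion is killed by $\fm^\flat$. Its $\xi$-adic completion $\widehat B$ is perfect, and $(W(\widehat B),(\xi))$ is a bounded prism with perfectoid quotient \cite[Lemma 2.34, Theorem 3.10]{BS}.

\section{Small charts and flatness}

In this section we describe the local structure of a log smooth $\fX$ and prove Proposition \ref{main:flat}.

\subsection{Small charts}

After a base change we may assume $N_0\subset N$. Write $N$ as the union of its fs submonoids $N_\lambda\supset N_0$, and let $\fX_\lambda$ be the fs base change of $\fX_0$ to $N_\lambda$. The transition maps are finite, and $\fX=\varprojlim\fX_\lambda$ modulo each power of $p$. We regard this system as part of the data, and we consider morphisms that are defined at a finite level. Every qcqs object $\fU$ of $\fX_{\ett}$ comes from an \'etale $\fU_\lambda\to\fX_\lambda$ for large $\lambda$.

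For a monoid $P$ under $N$ and a pre-log structure $N\to\Lambda$, put $\Lambda_N[P]=\Lambda\otimes_{\Z[N]}\Z[P]$. We write $e^x$ for the monomial of $x\in P$.

\begin{definition}
Let $L=\Z^d$, with basis $t=(t_1,\dots,t_d)$. A \emph{small chart} is a monoid
\[ P=\sigma\cap(N^{\gp}\oplus L),\qquad \sigma=N+\textstyle\sum_{j=1}^s\Q_{\ge0}x_j\subset N^{\gp}\oplus L_\Q, \]
with $P^{\gp}=N^{\gp}\oplus L$. An affine $\fU=\spf R$ in $\fX_{\ett}$ is \emph{small} if it has a strict \'etale map to $(\spf\mO_N[P]^\wedge,P)^a$ that comes from a chart $P_\lambda$ of some $\fU_\lambda$ with $P_\lambda^{\gp}=N_\lambda^{\gp}\oplus L$.
\end{definition}

Small objects form a basis of $\fX_{\ett}$. Indeed, Kato's criterion gives an injective chart $N_0\to P_0$ for which the torsion subgroup $G_0$ of $P_0^{\gp}/N_0^{\gp}$ has order prime to $p$. Since $N^{\gp}$ is a $\Q$-vector space, the saturated pushout to $N$ is $P\oplus G_0$ with $P$ a small chart. The splitting exists at a finite level, and $\Z_p[G_0]$ is \'etale over $\Z_p$.

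\subsection{The perfectoid cover}\label{ss:cover}

Fix a small $\fU=\spf R$ and a small chart $P$ for it. The monoid $P_\infty=\sigma\cap(N^{\gp}\oplus L[1/p])$ is the colimit of $P$ along multiplication by $p$. Choose an \'etale $A_N[P]$-algebra $D^{\alg}$ lifting $R/p$. Let $D$ and $D_\infty$ be the $(p,\xi)$-adic completions of $D^{\alg}$ and $D^{\alg}\otimes_{\Z[P]}\Z[P_\infty]$. The ring $D$ is a $\delta$-ring with $\delta(e^x)=0$ \cite[Lemma 2.18]{BS}. The projection $\ell=(\ell_i):P_\infty\to L[1/p]$ gives a decomposition into $D$-modules
\begin{equation}\label{eq:dec}
D_\infty=\widehat{\bigoplus}_{\chi\in L[1/p]/L}D_\chi,\qquad D_0=D.
\end{equation}

\begin{lemma}\label{lem:cover}
Let $B$ be the perfection of $D^{\alg}/p$. Then $D_\infty=W(\widehat B)$, so $R_\infty=D_\infty/\xi$ is perfectoid. The pair $(D,(\xi))$ is a bounded prism with $D/\xi=R$.
\end{lemma}

\begin{proof}
By \S\ref{ss:perf}, $A_N[P_\infty]/p^n=W_n(\mO^\flat_N[P_\infty])$. Perfection commutes with \'etale base change, so $(D^{\alg}\otimes_{\Z[P]}\Z[P_\infty])/p^n$ is the \'etale lift $W_n(B)$ of $B$. This gives the first claim. By \eqref{eq:dec}, $D$ has no $\xi$-torsion and $D/\xi$ is a direct summand of $R_\infty$. Hence $D/\xi$ is $p$-adically complete with bounded torsion, and it equals $R$.
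\end{proof}

\subsection{Flatness}

\begin{lemma}\label{lem:graded}
Let $F$ be a face of $N$ of the form $\{f\in F^{\gp}:v(f)\ge0\}$ for a homomorphism $v:F^{\gp}\to\mathbb R$. Suppose that $I=N\setminus F$ is stable under $F^{\gp}$, and let $N\to\Lambda$ be a pre-log structure that kills $I$. Let $P'$ be $P$ or $P_\infty$, and grade $\Lambda_N[P']$ by $V=P'^{\gp}/F^{\gp}$.
\begin{enumerate}
\item Each graded piece is zero or a filtered colimit of free $\Lambda$-modules of rank one generated by monomials. In particular it is flat.
\item For a finitely generated subgroup $V_0\subset V$, the subring $\Lambda_N[P']_{V_0}$ of elements with degrees in $V_0$ is of finite type over $\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Lambda_N[P']=\Lambda\otimes_{\Z[F]}\Z[P'\setminus(I+P')]$. The elements of $P'\setminus(I+P')$ of a given degree form an $F$-stable subset of a coset of $F^{\gp}$. As $F^{\gp}=F\cup-F$, this subset is empty or a filtered union of translates of $F$. This proves (1).

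Since $v$ is real-valued, the monoid $F'=\sigma\cap F^{\gp}$ is $F$ or $F^{\gp}$, and it is generated over $F$ by one element. Write $x\in P'\setminus(I+P')$ as $f+\sum_{j\in J}c_jx_j$ with $f\in F'$, $c_j>0$ and $J$ minimal. We claim that the $x_j$, $j\in J$, are linearly independent modulo $F^{\gp}$.

Otherwise there is a nontrivial relation $\sum_Jr_jx_j=g$ with $g\in F$. If all $r_j\le0$, then $-g\in F'$ and we change signs. So we may assume that $g\in F'$ and that some $r_j>0$. Let $c$ be the minimum of $c_j/r_j$ over such $j$. Then $x=(f+cg)+\sum(c_j-cr_j)x_j$ contradicts minimality.

For each of the finitely many independent $J$, the elements of $\sum_J\Q_{\ge0}x_j$ with degree in $V_0$ form a finitely generated monoid, by Gordan's lemma. This proves (2).
\end{proof}

The lemma applies to $N^\natural$, with $v=-\log|\alpha|$. The saturated pushout of $P$ to $N^\natural$ is $P+N^\natural$, because $\sigma+N^\natural$ is a convex cone whose part over $L$ is $P+N^\natural$. We mark the rings attached to this chart of $\fU^\natural$ with the symbol $\natural$. Part (1) of the next result gives Proposition \ref{main:flat}.

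\begin{proposition}\label{prop:flat}
\begin{enumerate}
\item The map $R\to R^\natural$ is surjective and $R^\natural$ is flat over $\mO$. The kernel is killed by $\fm$ and contains no nonzero nilpotent element.
\item Suppose that $R$ is flat. Then $D_\infty=D^\natural_\infty$, the ring $\widehat B$ is flat over $\mO^\flat$, and for $0\neq b\in\fm^\flat$ the module $\widehat B/b$ has no nonzero element killed by $\fm^\flat$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $B\to B^\natural$ is surjective. It is an isomorphism after inverting $\xi$, since $N+F^{\gp}=N^\natural+F^{\gp}$. Its target is flat by Lemma \ref{lem:graded}. So its kernel $J$ is the torsion of $B$, which is killed by $\fm^\flat$, and $J$ is also the kernel of $\widehat B\to\widehat B^\natural$.

The kernel $W(J)$ of $D_\infty\to D^\natural_\infty$ is killed by $W(\fm^\flat)$, so $\xi$ acts on it as $p$. We get an exact sequence $0\to J\to R_\infty\to R^\natural_\infty\to0$. The ring $R^\natural_\infty$ has no $p$-torsion because $\widehat B^\natural$ has no $\xi$-torsion. Since $B$ is reduced, taking the summands with $\chi=0$ gives (1).

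If $R$ is flat, the summand of $J$ with $\chi=0$ vanishes. Every element of $J$ has a $p$-power in that summand, so $J=0$. It remains to prove the last claim, and we may assume $N=N^\natural$.

The \'etale $\mO^\flat_N[P_\infty]$-algebra $B$ descends to the subring with degrees in some finitely generated $V_0$. Enlarging $V_0$, we write $B$ as a filtered union of subrings $B'$ that are direct summands of $B$ and are flat of finite type over $\mO^\flat$. Each $B'$ is finitely presented \cite[I.3.4.7]{RG}. The ring $\mO^\flat/b$ is a filtered union of Artinian local rings, and $B'/b$ descends to a flat algebra over one of them. Hence $B'/b$ is a free $\mO^\flat/b$-module. Finally, $\mO^\flat/b$ has no nonzero element killed by $\fm^\flat$.
\end{proof}

\section{The complex $\AO_\fX$ and the primitive comparison}\label{sec:AO}

In this section we define $\AO_\fX$, relate it to Kummer \'etale cohomology, and compute it on small objects.

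\subsection{The definition}

Let $X_\lambda$ be the generic fiber of $\fX_\lambda$. It is an fs log rigid space, with the Kummer \'etale site of \cite{DLLZ}. The quotient $\bA_n=\bA_{\inf}/(p^n,\xi^n)$ of the period sheaf is a Kummer \'etale sheaf, as it is a quotient of $W_m(\mO^+/p)$ for large $m$. It is flat over $A/(p^n,\xi^n)$, and $\bA_1=\mO^+/p$. For qcqs $\fU\in\fX_{\ett}$, with generic fibers $U_\lambda$, put
\[ R\Gamma_{\ket}(U,-)=\varinjlim_\lambda R\Gamma(U_{\lambda,\ket},-),\qquad K(\fU)=R\varprojlim_nR\Gamma_{\ket}(U,\bA_n). \]
Define $R\Gamma_{\ket}(X,\Z_p)$ in the same way from the sheaves $\Z/p^n$. The complex $K(\fU)$ is complete, it has a Frobenius automorphism, and $K(\fU)/(p,\xi)=R\Gamma_{\ket}(U,\mO^+/p)$.

\begin{definition}
We write $R\nu_*\widehat\bA_{\inf}$ for the sheaf of complexes $\fU\mapsto K(\fU)$, and put $\AO_\fX=L\eta_\mu R\nu_*\widehat\bA_{\inf}$.
\end{definition}

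For admissibly smooth $\fX$, the Kummer \'etale site of \cite[\S7.2]{DY} is the colimit of the sites of the finite models, so this recovers the definition given there. Frobenius and the identity $\mu=\xi\mu_1$ give
\begin{equation}\label{eq:twist}
\varphi^*L\eta_{\mu_1}R\nu_*\widehat\bA_{\inf}\ \cong\ \AO_\fX\ \cong\ L\eta_\xi L\eta_{\mu_1}R\nu_*\widehat\bA_{\inf}.
\end{equation}

The space $U_\lambda$ does not change when we invert elements of $N_\lambda\cap F$. Every fs submonoid of $N^\natural$ lies in such a localization of some $N_\lambda$. So $\fU$ and $\fU^\natural$ have isomorphic pro-systems of generic fibers. Pushforward along the closed immersion $i:\fX^\natural\to\fX$ is exact, and we obtain
\begin{equation}\label{eq:natural}
\AO_\fX=i_*\AO_{\fX^\natural}.
\end{equation}

\subsection{The primitive comparison}

Let $Y$ be an fs log rigid space and let $\varepsilon:Y_{\ket}\to Y_{\ett}$ be the projection. By \cite[Lemma 4.4.29]{DLLZ} and \cite[Corollary 4.2]{Sh},
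\begin{equation}\label{eq:eps}
R^b\varepsilon_*\F_p=\textstyle\bigwedge^b(\overline\mM{}^{\gp}/p)(-b),\qquad R^b\varepsilon_*(\mO^+/p)=R^b\varepsilon_*\F_p\otimes\mO^+/p .
\end{equation}

\begin{proposition}\label{prop:prim}
If $C$ is algebraically closed and $\fX$ is proper, then
\[ \bigl(R\Gamma_{\ket}(X,\Z_p)\hot^L_{\Z_p}A\bigr)[1/\mu]\cong R\Gamma_{\Ainf}(\fX)[1/\mu]. \]
\end{proposition}

\begin{proof}
For a proper rigid space $Y$ and $\mathcal F=\F_p$, the map
\[ R\Gamma(Y_{\ett},\mathcal F)\otimes\mO/p\to R\Gamma(Y_{\ett},\mathcal F\otimes\mO^+/p) \]
is an almost isomorphism \cite[Theorem 3.17]{Sch13}. The same follows for Zariski-constructible $\mathcal F$, since their derived category is generated by finite direct images of constant sheaves \cite[Proposition 3.6]{BH}. We apply this on $X_\lambda$ to the sheaves $R^b\varepsilon_*\F_p$, use \eqref{eq:eps}, and take the colimit over $\lambda$.

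It follows that $R\Gamma_{\ket}(X,\Z_p)\hot^LA\to K(\fX)$ has almost zero cone. By Lemma \ref{lem:almost}, the cone vanishes after inverting $\mu$. Finally $K(\fX)[1/\mu]=R\Gamma_{\Ainf}(\fX)[1/\mu]$, because $\fX$ is qcqs.
\end{proof}

The completion will be removed in Section \ref{sec:BKF}.

\subsection{Local computation}

For the rest of this section $\fU=\spf R$ is small and flat. Put $M(\fU)=\varinjlim_\lambda\Gamma(\fU_\lambda,\mM)$. Let $\Sigma$ be a family of elements of $M(\fU)^{\gp}$ that contains the basis $t$ of a small chart. The $p^n$-th roots of $m\in\Sigma$ in $\mM^{\gp}$ form a $\Z/p^n(1)$-torsor, which is a finite Kummer \'etale cover. Together these covers give a pro-object $U_\Sigma$, which is a torsor over $U$ under $\Gamma_\Sigma=\Z_p(1)^\Sigma$. Let $S_\Sigma$ be the $p$-adic completion of $\mO^+(U_\Sigma)$. We write $\Gamma=\Gamma_t$.

\begin{lemma}\label{lem:tower}
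The ring $S_\Sigma$ is perfectoid, and $S_t=R_\infty$. There is a map
\[ C^\bullet(\Gamma_\Sigma,\Ainf(S_\Sigma))\to K(\fU), \]
functorial in $(\fU,\Sigma)$, whose cone is almost zero for $\Sigma=t$.
\end{lemma}

\begin{proof}
The object $U_t$ is the system of standard Kummer covers $U_{\lambda,n}$, whose charts are the saturations of $P_\lambda$ in $N_\lambda^{\gp}\oplus p^{-n}L$. The union of these charts is $P_\infty$. Hence $S_t$ is the integral closure of $R_\infty$ in $R_\infty[1/p]$. As $R_\infty$ is perfectoid, $\fm S_t\subset R_\infty$, and Proposition \ref{prop:flat}(2) gives $S_t=R_\infty$. Moreover $\spa(R_\infty[1/p],R_\infty)\sim\varprojlim U_{\lambda,n}$ by \cite[Proposition 2.4.2]{SW}.

\'Etale locally, each $m\in\Sigma$ is the product of a unit and an element of $P^{\gp}$, and the latter has all $p$-power roots on $U_t$. So $U_\Sigma\to U_t$ is pro-finite \'etale, and $S_\Sigma$ is perfectoid by almost purity. The map in the statement is the limit over $n$ of the Cartan--Leray maps for $\bA_n$.

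Since $P_\infty^{\gp}$ is $p$-divisible, the sheaves \eqref{eq:eps} on $U_{\lambda,n}$ with $b>0$ vanish in the colimit. So $R\Gamma_{\ket}(U_t,\mO^+/p)$ is the \'etale cohomology of $\mO^+/p$ on the affinoid perfectoid limit. This is almost isomorphic to $R_\infty/p$ \cite[Proposition 7.13, Corollary 7.18]{Sch12}. Taking the cohomology of $\Gamma$ proves the last claim.
\end{proof}

The group $\Gamma$ acts on $D_\infty=\Ainf(S_t)$ by $\gamma_ie^x=q^{\ell_i(x)}e^x$. On $D$ this is the unique \'etale lift of an action on $A_N[P]$ that is trivial modulo $\mu$. So $\Gamma$ acts trivially on $D/\mu$, and $\gamma_i$ acts on $D_\chi/\mu$ by the scalar $q^{\chi_i}$.

\begin{proposition}\label{prop:local}
The natural maps give quasi-isomorphisms
\[ \Kos\Bigl(D;\frac{\gamma_i-1}{\mu_1}\Bigr)\xleftarrow{\ \alt\ }\eta_{\mu_1}C^\bullet(\Gamma,D)\longrightarrow L\eta_{\mu_1}K(\fU). \]
The differentials of the first complex are divisible by $\xi$.
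\end{proposition}

\begin{proof}
The left map and the last assertion follow from \S\ref{ss:Kos} and the triviality of the action modulo $\mu$. Here we divide by $\mu_1^n$ in degree $n$.

Write $\Kos(-)=\Kos(-;\gamma_i-1)$. By Proposition \ref{prop:flat}, the elements $p$ and $\mu_r$ form a regular sequence on $D_\infty$ in either order. Suppose that $\chi$ has order $p^r$ with $r\ge1$. Then $\mu_r$ divides all $q^{\chi_i}-1$, and the quotient is a unit for some $i$. For this $i$, the operator $(\gamma_i-1)/\mu_r$ on $D_\chi$ is congruent to a unit modulo $\xi$, so it is invertible. Hence $\mu_1$ is null-homotopic on $\Kos(D_\chi)$. Taking the completed sum of these homotopies gives
\[ L\eta_{\mu_1}\Kos(D)\cong L\eta_{\mu_1}\Kos(D_\infty). \]

By Lemmas \ref{lem:almost} and \ref{lem:tower}, it remains to show that $H^j=H^j(\Kos(D_\infty)/\mu_1)$ has no nonzero element killed by $W(\fm^\flat)$. The complex $\Kos(D_\chi/\mu_1)$ is a Koszul complex on scalars. Its cohomology groups are therefore sums of copies of $D_\chi/\mu_r$, where we take $r=1$ for $\chi=0$ \cite[Lemma 7.10]{BMS}. These groups have no $p$-torsion.

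So $H^j$ is the $p$-adic completion of their direct sum over $\chi$. It is $p$-torsion free and $p$-adically separated, and $H^j/p$ is a direct sum of summands of the modules $\widehat B/\mu_r$. Proposition \ref{prop:flat}(2) now shows that an element of $H^j$ killed by $W(\fm^\flat)$ is infinitely $p$-divisible, hence zero.
\end{proof}

\section{The prismatic and de Rham comparisons}

In this section we compute the log prismatic cohomology of an arbitrary log smooth $\fX$. We then compare it with $\AO_\fX$ when $\fX$ is flat.

\subsection{Torsors of rank one lifts}

We use the log prisms of Koshikawa \cite{Ko}. A \emph{test object} for $\fU$ is a bounded integral log prism $(E,(\xi),\mM_E)$ over $(A,(\xi),N)$ with a morphism of log formal schemes $\spf E/\xi\to\fU$ over $\mS$. The log prismatic site consists of the test objects for which this morphism is strict. Its cohomology $\Prism_\fU=R\Gamma_\Prism(\fU/(A,N))$ is the same for the \'etale and the flat topology, since the structure sheaf is acyclic on all objects in both.

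For $m\in\Gamma(\fU,\mM^{\gp})$, let $\mP_m(E)$ be the set of lifts $\tilde m\in\Gamma(\mM_E^{\gp})$ of the image of $m$ with $\delta_{\log}(\tilde m)=0$. Put $\mP_\Sigma=\prod_{m\in\Sigma}\mP_m$. The group $G=\mP_1$ of units $u\in1+\xi E$ with $\delta(u)=0$ is represented by the prismatic envelope
\[ \mO(G)=A[u]\{z\}^\wedge,\qquad z=(u-1)/\xi,\qquad \delta(u)=0. \]

\begin{lemma}\label{lem:torsor}
Let $\fU$ be small and let $\Sigma$ contain $t$. The functor $\mP_\Sigma$ on test objects is represented by a strict test object $D_\Sigma$, and $D_t=(D,(\xi),P)^a$. There is a quasi-isomorphism $\Prism_\fU\cong C^\bullet(G^\Sigma,D_\Sigma)$, functorial in $(\fU,\Sigma)$.
\end{lemma}

\begin{proof}
A point of $\mP_t(E)$, together with the structure map on $N$, gives a homomorphism $P^{\gp}=N^{\gp}\oplus L\to\Gamma(\mM_E^{\gp})$ on which $\delta_{\log}$ vanishes. It sends $P$ into $\Gamma(\mM_E)$, since reduction modulo $\xi$ is exact. We get a $\delta$-map $A_N[P]\to E$. By \'etaleness it extends uniquely to a $\delta$-map $D\to E$ lifting $R\to E/\xi$. Thus $D$ represents $\mP_t$; it is a test object by Lemma \ref{lem:cover}.

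Now let $E$ be any test object. The lifts of $m$ form a torsor under $1+\xi\mO$ on the affine $\spf E$, so there is a lift $m_0$. Over $E$, the points of $\mP_m$ are the $um_0$ with $u\equiv1\bmod\xi$ and $\delta(u)=\delta_{\log}(m_0^{-1})u^p$. Give $E[u]^\wedge$ the $\delta$-structure defined by this formula. Then $\mP_m$ is represented over $E$ by the prismatic envelope of the ideal $(\xi,u-1)$.

This envelope commutes with base change and is completely flat over $E$ \cite[Proposition 3.13]{BS}. It is completely faithfully flat, since the conjugate filtration on its reduction modulo $\xi$ has graded pieces that are free of rank one over $E/\xi$ \cite[Example 7.9]{BS}. Taking completed tensor products over $m\in\Sigma$, we see that $\mP_\Sigma$ is representable and is a $G^\Sigma$-torsor over the final object for the flat topology. Its \v Cech complex is $C^\bullet(G^\Sigma,D_\Sigma)$.
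\end{proof}

\subsection{The Hodge--Tate comparison}

The sheaf $\Omega^1_{\fU/\mS}$ of continuous log differentials is free on the $d\log t_i$. As in \cite[\S5]{Ko}, there is a canonical log derivation with values in $H^1(\Prism_\fU/\xi)$. On $R$ it is the Bockstein $\beta$. It sends $m$ to the class of the \v Cech cocycle $c$ defined by $p_2^*m_0/p_1^*m_0=1+\xi c$, where $m_0$ is a lift of $m$. In $C^\bullet(G^d,D)$ it sends $t_i$ to $z_i=(u_i-1)/\xi$. Put $z_J=z_{j_1}\otimes\dots\otimes z_{j_n}$.

\begin{proposition}\label{prop:HT}
For every small $\fU$, flat or not, this derivation induces an isomorphism of differential graded algebras $\Omega^\bullet_{\fU/\mS}\cong(H^\bullet(\Prism_\fU/\xi),\beta)$. The classes $z_J$ form an $R$-basis.
\end{proposition}

\begin{proof}
The map $R\to E/\xi$ is part of a test object, so $G^d$ acts trivially on $D/\xi=R$. As $\mO(G)$ is completely flat over $A$, we get
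\begin{equation}\label{eq:HT}
C^\bullet(G^d,D)/\xi=R\hot^L_\mO\bigl(C^\bullet(G^d,A)/\xi\bigr).
\end{equation}
Take first $N=0$ and $P=L$. The left side is then the Hodge--Tate complex of a torus. By \cite[Theorem 4.11]{BS}, its cohomology is the exterior algebra over $\mO\langle L\rangle$ on the $z_i$, and $\beta(z_i)=0$. The complex $C^\bullet(G^d,A)$ is the summand of degree $0\in L$ in the complex of the torus. So $H^\bullet(C^\bullet(G^d,A)/\xi)$ is the exterior algebra over $\mO$ on the $z_i$, with $\beta=0$.

In general, \eqref{eq:HT} now shows that $H^\bullet(\Prism_\fU/\xi)$ is the exterior algebra over $R$ on the $z_i$. The two differentials agree on $R$ and on the $z_i$.
\end{proof}

\subsection{The comparison map}

Suppose now that $\fU$ is flat, and let $\Sigma$ be as in Lemma \ref{lem:tower}.

\begin{construction}\label{con:map}
We first make $\Ainf(S_\Sigma)$ a test object without using a chart. For an affine \'etale $\fU'\to\fU$, let $\widetilde M(\fU')$ be the monoid of elements $m\in M(\fU')$ equipped with a compatible system $(m_n)$ of $p^n$-th roots on $U'\times_UU_\Sigma$. The roots lie in $\mM$ by saturatedness, and their images in the structure sheaf lie in $\mO^+$. These images define an element of the tilt. Its Teichm\"uller lift is a function on the pullback of $\fU'$ to $\spf\Ainf(S_\Sigma)$. In this way the inverse image of $\widetilde M$ is a pre-log structure with $\delta_{\log}=0$.

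Any small chart $P$ whose basis lies in $\Sigma$ lifts to $\widetilde M$. An element of $\widetilde M$ lying over a unit is invertible. So $\widetilde M$ and $\mM_\fU$ have the same stalks modulo units. The associated log structure therefore has chart $P$, and it reduces modulo $\xi$ to the pullback of $\mM_\fU$.

The tautological roots give a point of $\mP_\Sigma$, that is, a $\delta$-map $D_\Sigma\to\Ainf(S_\Sigma)$. It is equivariant for the homomorphism $\Gamma_\Sigma\to G^\Sigma(A)$, $(a_m)\mapsto(q^{a_m})$. This gives a map
\[ C^\bullet(G^\Sigma,D_\Sigma)\to C^\bullet(\Gamma_\Sigma,\Ainf(S_\Sigma)). \]
The value of $z$ at $q^a$ is $(q^a-1)/\xi\in\mu_1A$, and $\mu_1A$ is a closed $\delta$-stable ideal. Since the $\delta^j(z)$ topologically generate $\mO(G)$, the augmentation ideal $\mathfrak a$ of $\mO(G^\Sigma)$ maps to functions divisible by $\mu_1$. The normalized $n$-cochains are $D_\Sigma\hot\mathfrak a^{\hot n}$, so they map to cochains divisible by $\mu_1^n$. A map of complexes with this property lands in $\eta_{\mu_1}$. We obtain
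\[ c_\fU:\ \Prism_\fU\cong C^\bullet(G^\Sigma,D_\Sigma)\to\eta_{\mu_1}C^\bullet(\Gamma_\Sigma,\Ainf(S_\Sigma))\to L\eta_{\mu_1}K(\fU). \]
This map is $\varphi$-equivariant and functorial in $(\fU,\Sigma)$. Taking $\Sigma=M(\fU)^{\gp}$ makes it functorial in $\fU$.
\end{construction}

\begin{theorem}\label{thm:prism}
If $\fU$ is small and flat, then $c_\fU$ is a quasi-isomorphism.
\end{theorem}

\begin{proof}
By functoriality in $\Sigma$ we may take $\Sigma=t$. By Proposition \ref{prop:local}, it suffices to treat the composite
\[ C^\bullet(G^d,D)\to\eta_{\mu_1}C^\bullet(\Gamma,D)\xrightarrow{\alt}\Kos(D;(\gamma_i-1)/\mu_1). \]
We have $z_i(\gamma_i)=\mu_1$, and $z_j(\gamma_i)=0$ for $j\ne i$. So the composite sends $az_J$ to $ae_J$ for $a\in D$. Modulo $\xi$ the target has zero differentials, and Proposition \ref{prop:HT} shows that the map is a quasi-isomorphism modulo $\xi$. Both sides are $\xi$-complete.
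\end{proof}

\begin{proof}[Proof of Theorem \ref{main:comp}, parts \textup{(2)} and \textup{(3)}]
Let $\fX$ be flat. Sheafifying Theorem \ref{thm:prism} gives $\Prism_{\fX/(A,N)}\cong L\eta_{\mu_1}R\nu_*\widehat\bA_{\inf}$. By \eqref{eq:twist},
\[ \varphi^*\Prism_{\fX/(A,N)}\cong\AO_\fX\cong L\eta_\xi\Prism_{\fX/(A,N)}. \]
The first isomorphism gives (3). The second identifies $\AO_\fX/\xi$ with the Bockstein complex of $\Prism_{\fX/(A,N)}$, which is $\Omega^\bullet_{\fX/\mS}$ by Proposition \ref{prop:HT}.
\end{proof}

\section{Comparison with log crystalline cohomology}

In this section $(A',J')$ is either $(\Acris,\ker(\Acris\to\mO/p))$ or $(W(k),(p))$. In both cases $\varphi(\xi)$ is $p$ times a unit of $A'$. We use the log crystalline site for integral quasi-coherent log structures \cite[\S1]{Be}.

\begin{theorem}\label{thm:crys}
Let $\fU$ be small and put $Y=\fU\otimes_\mO A'/J'$. Suppose that $\fU$ is flat or that $A'=W(k)$. There is a functorial $\varphi$-equivariant quasi-isomorphism
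\[ \varphi^*\Prism_\fU\hot^L_AA'\cong R\Gamma_{\crys}(Y/(A',N)). \]
\end{theorem}

\begin{proof}
We need two consequences of the hypothesis. The ring $D\otimes_AA'/p^n$ is flat over $A'/p^n$, and $R^{(1)}=R\otimes^L_{\mO,\varphi}A'/p$ is discrete. Both are clear if $R$ is flat. If $A'=W(k)$, the first ring is a direct summand of $W_n(B\otimes_{\mO^\flat}k)$, and the second claim follows from Proposition \ref{prop:flat}(1) and $k\otimes^L_\mO k=k$.

\emph{The crystalline complex.} Put $D'=D\hot_AA'$. By flatness, the divided powers of $J'$ extend to $J'D'$. On a log PD thickening $T$, the lifts of $m\in\Sigma$ to $\mM_T^{\gp}$ form a torsor under the divided power hull $H$ of the unit in $\mathbb G_m$. The argument of Lemma \ref{lem:torsor} shows that $(D',P)$ represents the lifts of $t$, modulo each $p^n$.

The lifts of $\Sigma$ are then represented by the completed divided power polynomial algebra $D'_\Sigma$ over $D'$ on variables $u_m-1$, $m\in\Sigma\setminus t$. The universal lift is $\tilde m=u_mm_0$, where $m_0$ is a lift over $D$. Hence, functorially in $(\fU,\Sigma)$,
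\[ R\Gamma_{\crys}(Y/(A',N))\cong C^\bullet(H^\Sigma,D'_\Sigma). \]

\emph{The map.} The Frobenius of $Y$ and the rule $\tilde m\mapsto\tilde m^p$ define an endomorphism $\varphi$ of the log formal scheme $\spf D'_\Sigma$. It is the usual Frobenius lift on $D'$. It sends $u_m-1$ into $pD'_\Sigma$, so it lifts Frobenius on all of $D'_\Sigma$. As $D'_\Sigma$ has no $p$-torsion, $\varphi$ determines a $\delta_{\log}$-structure, and $\delta_{\log}(\tilde m)=0$.

The absolute Frobenius of the log scheme $\spec D'_\Sigma/p$ factors through $Y$. This makes $D'_\Sigma$ a test object, with structure map $\varphi$ on $A$ and multiplication by $p$ on $N$. The elements $\tilde m^p$ form a point of $\mP_\Sigma$. Lemma \ref{lem:torsor} gives a $\varphi$-semilinear $\delta$-map $D_\Sigma\to D'_\Sigma$. The $n$-th terms of the two \v Cech nerves belong to the family $\Sigma\times\{0,\dots,n\}$, so we get a map of complexes. Taking $\Sigma=M(\fU)^{\gp}$ makes it functorial.

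\emph{The map is a quasi-isomorphism.} We may take $\Sigma=t$ and reduce modulo $p$. By Proposition \ref{prop:HT}, the cohomology of the source is free over $R^{(1)}$ on the $z_J$. By \S\ref{ss:Kos}, the target is $\Kos(D'/p;\partial_i)$, where $\partial_i$ is the derivation with $\partial_ie^x=\ell_i(x)e^x$. The element $z_i$ maps to $(u_i^p-1)/\varphi(\xi)$, whose derivative at $1$ is the unit $p/\varphi(\xi)$. So $rz_J$ maps to a unit times $\mathrm{Fr}(r)e_J$, where $\mathrm{Fr}:R^{(1)}\to D'/p$ is the relative Frobenius.

It remains to see that $\bigoplus_JR^{(1)}e_J\to\Kos(D'/p;\partial_i)$ is a quasi-isomorphism. This map commutes with \'etale base change, so we may assume $D'/p=(A'/p)_N[P]$. This ring is graded by $L$. Since $N$ is divisible, multiplication by $p$ is a bijection from the part of $P$ over $l\in L$ to the part over $pl$. So $\mathrm{Fr}$ identifies $R^{(1)}$ with the part of $D'/p$ with degrees in $pL$, on which all $\partial_i$ vanish. In every other degree some $\partial_i$ is invertible, and the Koszul complex is acyclic.
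\end{proof}

\begin{proof}[Proof of Theorem \ref{main:comp}, parts \textup{(4)} and \textup{(5)}]
By Proposition \ref{prop:HT}, $\Prism_{\fX/(A,N)}/(p,\xi)$ is bounded with quasi-coherent cohomology. As $\fX$ is qcqs, $R\Gamma(\fX_{\ett},-)$ commutes with the completed base changes above. Now combine Theorem \ref{thm:crys} with part (3). The assertion for arbitrary $\fX$ follows from \eqref{eq:natural} and Proposition \ref{main:flat}.
\end{proof}

\section{The flatness criterion}

In this section we prove Theorem \ref{main:sharp} and give the example for Theorem \ref{main:proper}(2).

\begin{proof}[Proof of Theorem \ref{main:sharp}]
If $\fX$ is flat, then $D=D^\natural$ on every small object. The local complexes for $\fX$ and $\fX^\natural$ then coincide, so the three maps are isomorphisms.

Otherwise there is a nonzero section $f$ of $\mathcal J$ on a small $\spf R$. By Proposition \ref{prop:flat}, $f^p\neq0$. It stays nonzero in $R/\fm R$, because $R^\natural$ is flat and $\fm\mathcal J=0$. Also $d(f^p)=pf^{p-1}df=0$. So $f^p$ is a nonzero class in $H^0$ of each of the complexes
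\[ \Omega^\bullet_{\fX/\mS},\qquad \Prism_{\fX/(A,N)}/\xi,\qquad (Ru_*\mO_{\fX_k/(W(k),N)})/p=\Omega^\bullet_{\fX_k/(k,N)}. \]
It restricts to zero on $\fX^\natural$, so none of the three maps is an isomorphism.

Let $Q$ be the cone of $R\Gamma_\Prism(\fX/(A,N))\to R\Gamma_\Prism(\fX^\natural/(A,N^\natural))$. By Proposition \ref{prop:HT}, $Q/\xi$ has a finite filtration whose graded pieces are shifts of $R\Gamma(\fX,\mathcal J\Omega^i)$. So $Q$ is almost zero, and so is $\varphi^*Q$. Lemma \ref{lem:almost} gives $\varphi^*Q\cong\varphi^*Q\hot^LW(k)$. By Theorem \ref{thm:crys}, this says that the two rows of the square have the same cone.
\end{proof}

\begin{example}\label{ex:MB}
Let $C=\mathbb C_p$ and $W=W(k)$. Take $N_0=\mathbb N^2\subset N=\Q_{\ge0}^2$ and $\alpha(a,b)=p^{a+b}$. The log blow-up $\fZ_0$ of $\mS_0$ along $N_0\setminus\{0\}$ is the base change to $\mO$ of
\[ V(pT_1-pT_2)\subset\PP^1_W. \]
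This scheme is the union of $\PP^1_k$ and $\spec W$, glued at the point $1\in\PP^1(k)$.

Let $E$ be a supersingular elliptic curve. Let $f:\mathcal A\to\PP^1_k$ be the family of abelian surfaces of Moret-Bailly \cite{MB}, that is, the quotient of $E^2\times\PP^1$ by the universal subgroup of order $p$ in $\alpha_p^2$. Its Lie algebra is $\mO(1)\oplus\mO(-p)$, so $\mO(p)\subset R^1f_*\Omega^\bullet_{\mathcal A/\PP^1}$.

Lift the fiber $\mathcal A_1$ to a formal abelian scheme $\widetilde{\mathcal A}$ over $W$, and glue it to $\mathcal A$ along $\mathcal A_1$. After base change to $\mO$, we obtain a smooth proper formal scheme $\fX_0$ over $\fZ_0$. With the pulled back log structure, it is proper and log smooth over $\mS_0$.

Here $N^\natural=\{(a,b):a+b\ge0\}$, over which the blow-up becomes an isomorphism. So $\fX^\natural=\widetilde{\mathcal A}_\mO$, and $R\Gamma_{\Ainf}(\fX)$ is perfect. On the other hand, $\fX_k$ is the pullback of $\mathcal A$ to the limit of $\PP^1_k$ along the power maps $[n]$. Hence
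\[ R\Gamma_{\dR}(\fX_k/(k,N))=\varinjlim_nR\Gamma(\PP^1_k,[n]^*Rf_*\Omega^\bullet_{\mathcal A/\PP^1}). \]
Its $H^1$ has the infinite-dimensional subquotient $\varinjlim_nH^0(\PP^1_k,\mO(np))$. This complex is the derived reduction to $k$ of each of the log de Rham, prismatic and crystalline complexes of $\fX$. So none of them is perfect. This proves Theorem \ref{main:proper}(2).
\end{example}

\section{Finiteness and Breuil--Kisin--Fargues modules}\label{sec:BKF}

In this last section we finish the proofs of Theorems \ref{main:comp} and \ref{main:proper}. We treat two situations together:
\begin{itemize}
\item[(a)] $\Lambda=A$, with $C$ algebraically closed and $N=N^\natural$;
\item[(b)] $\Lambda=W(k)$, with $\alpha^{-1}(\mO^\times)$ a group.
\end{itemize}
The condition in (b) can be achieved by localizing $N$, which does not change $\mS$. In both situations Lemma \ref{lem:graded} applies to the face $F$ of elements of $N$ that are nonzero in $\Lambda$.

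Let $N'\supset N$ be any divisible integral monoid with an extension of $\alpha$ to $N'\to\mO$. Write $\fX_{N'}$ for the saturated base change.

\begin{theorem}\label{thm:finite}
Let $\fX$ be proper. There is a perfect complex $M$ over $\Lambda$ with maps
\[ M\to R\Gamma_\Prism(\fX_{N'}/(A,N'))\hot^L_A\Lambda, \]
compatible as $N'$ varies, whose cones are killed by a power of $p$ and by a power of $\xi$.
\end{theorem}

\subsection{Log blow-ups}

\begin{lemma}\label{lem:blow}
If $\fX_0'\to\fX_0$ is a log blow-up, then $R\Gamma_\Prism(\fX/(A,N))\cong R\Gamma_\Prism(\fX'/(A,N))$.
\end{lemma}

\begin{proof}
The log differentials of $\fX$ pull back to those of $\fX'$. By Proposition \ref{prop:HT}, it suffices to prove $R\cong R\Gamma(\fU',\mO)$ for a small $\fU$ on which the ideal is generated by $a_1,\dots,a_n\in P$. For $\emptyset\ne J\subset\{1,\dots,n\}$, let $P^J$ be the saturation of the monoid generated by $P$ and the $a_i-a_j$ with $j\in J$. These are small charts for the standard cover of $\fU'$ and its intersections.

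The augmented \v Cech complex with terms $\F_p[P_\infty]$ and $\F_p[P^J_\infty]$ is exact. Indeed, it is a filtered colimit of such complexes for toric blow-ups $\pi$, and these satisfy $R\pi_*\mO=\mO$ \cite[(11.3)]{Ka}. The complex is bounded and its terms are products of perfect rings. By Tor-independence it stays exact after applying $\mO^\flat\otimes_{\F_p[N]}-$.

Take the part with degrees in $L$, make the \'etale base change to $D^{\alg}/p$, and take the derived quotient by $\xi$. The $\xi$-power torsion in these rings is bounded, so completion does not affect this quotient. We get $R\otimes^L\F_p\cong R\Gamma(\fU',\mO)\otimes^L\F_p$, and both sides of the desired map are $p$-complete.
\end{proof}

A quasi-compact morphism of fs log schemes becomes integral, locally on the base, after base change by a log blow-up \cite[Theorem 1.1]{FK}. An integral one becomes saturated after base change by multiplication by a suitable $n$ on a chart \cite[II.3.4]{Ts}. We apply these results to the special fiber of $\pi_0$ and replace $N_0$ by $\frac1nN_0$. We obtain a normalized blow-up $T\to\spec\Z[N_0]$ of a nonempty ideal of $N_0$ such that the fs base change
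\[ \fX'_0\longrightarrow\fZ_0=\mS_0\times_{\spec\Z[N_0]}T \]
of $\pi_0$ is saturated. It is therefore flat and of Cartier type.

\subsection{A perfect complex on a projective scheme}

For a standard chart $Q_0$ of $T$, let $Q'$ be the saturation of $Q_0+N'$. The schemes $\spec\Lambda_{N'}[Q']$ glue to a scheme $Z_{N'}$. Put $Z_\infty=Z_N$. For $\Lambda=A$, the charts of the formal completion $\widehat Z_{N'}$ are the prisms $D$ of $\fZ_{N'}$, for which $d=0$. For $\Lambda=W(k)$ they are the derived completed base changes of these prisms, by \S\ref{ss:perf}. So Lemma \ref{lem:blow} gives
\begin{equation}\label{eq:O}
R\Gamma(\widehat Z_{N'},\mO)=\Lambda.
\end{equation}

Let $V_0\subset N^{\gp}/F^{\gp}$ be a finitely generated subgroup containing the image of $N_0$. The subrings with degrees in $V_0$ of the charts of $Z_\infty$ glue to a scheme $Z=Z(V_0)$, and $Z_\infty=\varprojlim Z(V_0)$. By Lemma \ref{lem:graded}, $Z$ is flat and of finite type over $\Lambda$, hence finitely presented \cite[I.3.4.7]{RG}. The map $Z\to T\otimes_{\Z[N_0]}\Lambda$ is integral, hence finite, so $Z$ is projective. The perfect complex $R\Gamma(Z,\mO)$ is a direct summand of \eqref{eq:O} for $N'=N$, and it contains the constants. Thus
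\begin{equation}\label{eq:OZ}
R\Gamma(Z,\mO)=\Lambda.
\end{equation}
The rule $e^y\mapsto e^{py}$ defines a $\varphi$-semilinear automorphism $\phi$ of $Z_\infty$. It induces a finite surjective Frobenius lift $\phi$ on $Z$. The pullback $\mathcal L$ of $\mO_T(1)$ to $Z$ is ample, and $\phi^*\mathcal L\cong\mathcal L^p$.

The charts of $\widehat Z$, with the pre-log structures $Q_0$, are bounded pre-log prisms, and their reductions modulo $\xi$ map to $\fZ_0$. We take the log prismatic cohomology of the pullback of $\fX'_0$ relative to each chart. For smooth integral morphisms of Cartier type, this cohomology satisfies the Hodge--Tate comparison and base change, and its linearized Frobenius is invertible after inverting $\xi$ \cite[Theorem 2]{KY}.

Since $\fX'_0\to\fZ_0$ is proper and flat, we get a perfect complex on $\widehat Z$. On a proper, flat, finitely presented $\Lambda$-scheme, completion is an equivalence on perfect complexes (Grothendieck's existence theorem, \cite[Tag 0DIA]{SP}). So we obtain a perfect complex $\mE$ on $Z$ and a map $\phi^*\mE\to\mE$ whose cone is killed by a power of $\xi$. The formation of $\mE$ is compatible with enlarging $V_0$.

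By Lemma \ref{lem:torsor} with $d=0$, the prism $(D,Q')$ of a chart of $\fZ_{N'}$ is the final object of the prismatic site of that chart. Over this chart, the prismatic sites of $\fX'_{N'}$ relative to $(A,N')$ and to $(D,Q')$ are therefore the same. Lemma \ref{lem:blow} and base change now give
\begin{equation}\label{eq:E}
R\Gamma_\Prism(\fX_{N'}/(A,N'))\hot^L_A\Lambda\cong R\Gamma(\widehat Z_{N'},\mE).
\end{equation}

Put $M=R\Gamma(Z,\mE)$, which is perfect, and let $\mC$ be the cone of $M\otimes^L_\Lambda\mO_Z\to\mE$. Let $\mathcal B(V_0)\subset\spec\Lambda$ be the image of the support of $\mC$. It is closed. Call a complex \emph{constant} if it is a finite sum of shifts of the structure sheaf.

By \eqref{eq:OZ} and flat base change, a point $x$ lies outside $\mathcal B(V_0)$ if and only if $\mE$ is constant on the fiber $Z_x$. For the same reason, constancy on $Z_x$ is stable under extensions of complexes and can be tested on the geometric fiber. The sets $\mathcal B(V_0)$ decrease as $V_0$ grows. Their intersection $\mathcal B$ is the set of $x$ for which $\mE$ is not constant on $Z_{\infty,x}$.

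\subsection{Rigidity under the toric Frobenius}

\begin{lemma}\label{lem:toric}
Let $Y$ be a reduced geometric fiber of the normalized blow-up of a nonempty monomial ideal in $\spec\Z[N_\lambda]$. A vector bundle $E$ on $Y$ is trivial if its pullback along every morphism $\PP^1\to Y$ is trivial.
\end{lemma}

\begin{proof}
After localizing $N_\lambda$ and splitting off its units, we may assume that $N_\lambda$ is sharp and that $Y$ lies over the origin. Then $Y$ is glued from the normal projective toric varieties $Y_\tau$, where $\tau$ runs over the bounded faces of the Newton polyhedron of the ideal. A section of $E$ is the same as a compatible family of sections on the $Y_\tau$.

On a smooth projective separably rationally connected variety, a vector bundle whose pullback along every map from $\PP^1$ is trivial is itself trivial \cite[Theorem 1.1]{BdS}. Apply this to a toric resolution of $Y_\tau$. By normality, $E|_{Y_\tau}$ is trivial. So $\tau\mapsto H^0(Y_\tau,E)$ is a local system on the complex of bounded faces. That complex is a deformation retract of the polyhedron, so the local system is constant. Hence $E$ is trivial.
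\end{proof}

\begin{proposition}\label{prop:rigid}
If $x\in\spec\Lambda$ is fixed by $\varphi$ and does not contain $\xi$, then $x\notin\mathcal B$.
\end{proposition}

\begin{proof}
Extend $\varphi$ to an algebraic closure of the residue field. On the geometric fiber $Z_{\bar x}$ we have $\phi^*\mE_{\bar x}\cong\mE_{\bar x}$. This fiber is connected by \eqref{eq:OZ}. Its charts are graded by the lattice $V_0$, and each graded piece is spanned by at most one monomial.

\emph{The cohomology sheaves are locally free.} The top cohomology sheaf $E$ satisfies $\phi^*E\cong E$. So each Fitting ideal $\mathcal I$ of $E$ is generated by $\phi^n(\mathcal I)$, which has degrees in $p^nV_0$. It follows that $\mathcal I$ is homogeneous for the grading by $V_0/p^nV_0$ for all $n$. Hence it is homogeneous for $V_0$, and it is generated by monomials. As $\phi$ raises monomials to the $p$-th power, $\mathcal I=\phi(\mathcal I)\mO\subset\mathcal I^2$.

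By connectedness $\mathcal I$ is $0$ or $\mO$, so $E$ is locally free. Removing $E$ and repeating the argument, we find that every cohomology sheaf $E$ of $\mE_{\bar x}$ is a vector bundle with $\phi^*E\cong E$.

\emph{They are trivial on rational curves.} Choose $m$ such that $E\otimes\mathcal L^m$ is globally generated, and let $g:\PP^1\to Z_{\bar x}$ be a morphism. Since $\phi$ is finite and surjective, for each $n$ there are a finite cover $h$ of $\PP^1$ by a smooth curve and a semilinear map $g'$ with $\phi^ng'=gh$. Then
\[ g'^*E\cong h^*g^*E,\qquad \deg g'^*\mathcal L=p^{-n}\deg h\cdot\deg g^*\mathcal L. \]
So every summand $\mO(a)$ of $g^*E$ satisfies $a\ge-mp^{-n}\deg g^*\mathcal L$ for all $n$, that is, $a\ge0$. The same holds for the dual of $E$. Hence $g^*E$ is trivial.

\emph{They are trivial on $Z_{\infty,\bar x}$.} Let $T_\lambda$ be the fs base change of $T$ to $N_\lambda$. Then $Z_{\infty,\bar x}=\varprojlim T_{\lambda,\bar x}$. This scheme is reduced. Indeed, its charts are graded by a torsion-free group with pieces spanned by monomials, and by divisibility a monomial vanishes as soon as one of its powers does.

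So $Z_{\infty,\bar x}\to Z_{\bar x}$ factors through $(T_{\lambda,\bar x})_{\mathrm{red}}$ for some $\lambda$. By Lemma \ref{lem:toric}, each $E$ is trivial on $Z_{\infty,\bar x}$, and therefore on $Z(V_0)_{\bar x}$ for large $V_0$. For such $V_0$ the complex $\mE_{\bar x}$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
We claim that $\mathcal B(V_0)$ contains at most the closed point when $V_0$ is large. In situation (b) this is Proposition \ref{prop:rigid}.

In situation (a), that proposition shows that for large $V_0$ the closed set $\mathcal B(V_0)$ contains neither of the primes $(p)$ and $W(\fm^\flat)$. So it lies in $V(f)$ for some $f$ outside both primes. Such an $f$ is a unit times a finite product of elements $p-[a]$ with $0\ne a\in\fm^\flat$, and each $A/(p-[a])$ is a valuation ring of rank one \cite[\S2.2 and Th\'eor\`eme 2.4.1]{FF}. Hence $\mathcal B(V_0)$ is finite. It therefore equals $\mathcal B$ for large $V_0$, and its non-closed points have the form $(p-[a])$.

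The map $\phi$ is an automorphism of $Z_\infty$, and $\phi^*\mE\cong\mE$ away from $V(\xi)$. So a prime $x$ with $\xi\notin x$ lies in $\mathcal B$ if and only if $\varphi^{-1}(x)$ does. The ideal $(p-[a])$ determines $|a|$, so its $\varphi$-orbit is infinite. At most one member of the orbit contains $\xi$. If $\mathcal B$ met the orbit, it would contain infinitely many of its members. This proves the claim.

For such $V_0$, the perfect complex $\mC$ vanishes after inverting $p$ and after inverting $\xi$. So it is killed by a power of each. By \eqref{eq:O} and \eqref{eq:E}, the cone of the map in the theorem is $R\Gamma(\widehat Z_{N'},\mC)$.
\end{proof}

\subsection{The end of the proofs}

\begin{proof}[Proof of Theorem \ref{main:comp}\textup{(1)}]
Apply Theorem \ref{thm:finite} in situation (a) to $\fX^\natural$. With Theorem \ref{main:comp}(3), it shows that $(R\Gamma_{\Ainf}(\fX)/p)[1/\xi]$ has finite total dimension over $C^\flat$. By Proposition \ref{prop:prim}, its cohomology groups are $(H^i_{\ket}(X,\F_p)\hot\mO^\flat)[1/\xi]$. Hence $\bigoplus_iH^i_{\ket}(X,\F_p)$ is finite, and $R\Gamma_{\ket}(X,\Z_p)$ is perfect. The completion in Proposition \ref{prop:prim} can therefore be dropped.
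\end{proof}

\begin{proof}[Proof of Theorem \ref{main:proper}]
The de Rham cone is a shift of $R\Gamma(\fX,\mathcal J\Omega^\bullet)$, so it is killed by $p$. For the crystalline cone, apply Theorem \ref{thm:finite} in situation (b) with $N'=N$ and $N'=N^\natural$, and use Theorem \ref{thm:crys}. By Theorem \ref{main:sharp}, the prismatic cone is the same complex. This proves (1), and (2) is Example \ref{ex:MB}.

For (3) we may assume $N=N^\natural$. Choose a total order on the $\Q$-vector space $N^{\gp}/F^{\gp}$ for which the image of $N\setminus F$ is positive. Let $N'$ be the union of $F$ and the set of elements of $N^{\gp}$ with positive image, and extend $\alpha$ by zero. The monoid $N'$ is valuative, so it contains a chart $Q_0$ of $T$. Hence $\fX_{N'}$ has a proper saturated finite model over $(\mO,Q_0)$.

For such a formal scheme, $\varphi^*H^i_\Prism(\fX_{N'}/(A,N'))$ is a Breuil--Kisin--Fargues module \cite[Theorem 7]{KY}. By Theorem \ref{thm:finite}, the kernel and cokernel of the $\varphi$-equivariant map
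\[ H^i_{\Ainf}(\fX)=\varphi^*H^i_\Prism(\fX/(A,N))\longrightarrow\varphi^*H^i_\Prism(\fX_{N'}/(A,N')) \]
are killed by a power of $(p,\varphi(\xi))$, hence by a power of $(p,\xi)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AHLS} P.~Achinger, K.~H\"ubner, M.~Lara, J.~Stix, \emph{Logarithmic geometry beyond fs}, arXiv:2411.13662.
\bibitem{Be} A.~Beilinson, \emph{On the crystalline period map}, Camb. J. Math. 1 (2013).
\bibitem{Bh} B.~Bhatt, \emph{Specializing varieties and their cohomology from characteristic $0$ to characteristic $p$}, Proc. Sympos. Pure Math. 97.2 (2018).
\bibitem{BH} B.~Bhatt, D.~Hansen, \emph{The six functors for Zariski-constructible sheaves in rigid geometry}, Compos. Math. 158 (2022).
\bibitem{BL} B.~Bhatt, J.~Lurie, \emph{Absolute prismatic cohomology}, arXiv:2201.06120.
\bibitem{BMS} B.~Bhatt, M.~Morrow, P.~Scholze, \emph{Integral $p$-adic Hodge theory}, Publ. Math. IH\'ES 128 (2018).
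\bibitem{BS17} B.~Bhatt, P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).
\bibitem{BS} B.~Bhatt, P.~Scholze, \emph{Prisms and prismatic cohomology}, Ann. of Math. 196 (2022).
\bibitem{BdS} I.~Biswas, J.~P.~dos Santos, \emph{Triviality criteria for vector bundles over rationally connected varieties}, J. Ramanujan Math. Soc. 28 (2013).
\bibitem{CK} K.~\v{C}esnavi\v{c}ius, T.~Koshikawa, \emph{The $A_{\inf}$-cohomology in the semistable case}, Compos. Math. 155 (2019).
\bibitem{DDY} H.~Diao, Z.~Duan, Z.~Yao, \emph{Logarithmic $A_{\inf}$-cohomology, Part II}, arXiv:2609.07737.
\bibitem{DLLZ} H.~Diao, K.-W.~Lan, R.~Liu, X.~Zhu, \emph{Logarithmic adic spaces: some foundational results}, arXiv:1912.09836.
\bibitem{DY} H.~Diao, Z.~Yao, \emph{Logarithmic $A_{\inf}$-cohomology}, arXiv:2402.15154.
\bibitem{FF} L.~Fargues, J.-M.~Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}, Ast\'erisque 406 (2018).
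\bibitem{FK} F.~Kato, \emph{Integral morphisms and log blow-ups}, arXiv:2101.09104.
\bibitem{Ka} K.~Kato, \emph{Toric singularities}, Amer. J. Math. 116 (1994).
\bibitem{Ko} T.~Koshikawa, \emph{Logarithmic prismatic cohomology I}, arXiv:2007.14037.
\bibitem{KY} T.~Koshikawa, Z.~Yao, \emph{Logarithmic prismatic cohomology II}, arXiv:2306.00364.
\bibitem{MB} L.~Moret-Bailly, \emph{Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$}, Ast\'erisque 86 (1981).
\bibitem{Mo} M.~Morrow, \emph{Notes on the $A_{\inf}$-cohomology of Integral $p$-adic Hodge theory}, in \emph{$p$-adic Hodge theory}, Simons Symposia, Springer, 2020.
\bibitem{RG} M.~Raynaud, L.~Gruson, \emph{Crit\`eres de platitude et de projectivit\'e}, Invent. Math. 13 (1971).
\bibitem{Sch12} P.~Scholze, \emph{Perfectoid spaces}, Publ. Math. IH\'ES 116 (2012).
\bibitem{Sch13} P.~Scholze, \emph{Perfectoid spaces: a survey}, Current Developments in Mathematics 2012.
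\bibitem{SW} P.~Scholze, J.~Weinstein, \emph{Moduli of $p$-divisible groups}, Camb. J. Math. 1 (2013).
\bibitem{Sh} X.~Shao, \emph{Log blow-ups and global resolutions in rigid geometry}, arXiv:2610.31265.
\bibitem{SP} \emph{The Stacks Project}, \url{https://stacks.math.columbia.edu}.
\bibitem{Ts} T.~Tsuji, \emph{Saturated morphisms of logarithmic schemes}, Tunis. J. Math. 1 (2019).
\end{thebibliography}

\end{document}
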